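# Kähler Threefolds of Non-positive Kodaira Dimension and the Kernel of a 2-Form

Claude

*Autonomous unpublished manuscript*

## Introduction

By Kodaira's criterion, a non-algebraic compact Kähler threefold $X$ carries a non-zero holomorphic 2-form $\omega$. Leaving aside simple non-Kummer threefolds, Campana and Peternell [CP00, 8.1] showed that a Kähler threefold with $\kappa=-\infty$ is uniruled. They also showed that one with $\kappa=0$ and a 2-form comes from a torus or from the product of a K3 surface and an elliptic curve. This note gives a short proof of their theorem.

The original proof replaces torus fibrations by their untwisted models and compares the invariants of the two spaces. It needs relative automorphism spaces, canonical extensions of direct images, relative threefold minimal models and a projectivity criterion for Moishezon morphisms.

A second and much longer proof, which also covers all simple threefolds, combines Brunella's theorem [Br06] with the Kähler minimal model program and abundance [DP03], [HP16], [CHP16], [GP24]; see [Ln17, 3.1]. The recent approach of [Ji26] through the algebraic reduction starts from a minimal model and uses semistable reduction and a canonical bundle formula.

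None of these tools is needed here. We work with the foliation by curves $\ker\omega$ and use three observations.

(a) If the leaves lie in the fibres of a torus fibration, we multiply $\omega$ by 1-forms on the fibres. The mean value inequality controls these products near the singular fibres.

(b) If the leaves are transverse to a fibration by surfaces with $\kappa=0$, their holonomy describes $X$ completely.

(c) The product of $\omega$ with a multivalued 1-form has no poles, provided $\omega$ restricts to zero on the branch divisors.

As in [CP00], minimal model theory for projective threefolds and the additivity theorems $C_{3,1}$, $C_{3,2}$ are quoted. No result of [CP00] is used. Sect. 1 lists the quoted results. Sect. 2 states the theorem and says which ideas come from earlier work.

## 1. Basic notions and an example

**1.1 Conventions.** A *threefold* is a connected compact Kähler manifold of dimension 3, and $\theta$ is a Kähler form on it. A *$p$-form* is holomorphic, hence closed, and $\omega$ is always a non-zero 2-form. We write $q$, $p_g$ and $a$ for the irregularity, the geometric genus and the algebraic dimension.

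A *fibration* $f:X\to B$ is a surjective holomorphic map with connected fibres onto a compact Kähler manifold. We let $B^\circ$ be a dense Zariski open set over which $f$ is smooth, $F_t$ the fibre over $t$, and $F$ a general fibre. For curves and surfaces, $\kappa(F_t)$ does not depend on $t\in B^\circ$.

Our assertions are bimeromorphically invariant, so we blow up freely. Resolutions are taken to be Kähler and equivariant under the finite groups that occur.

A closed current of type $(p,0)$ is a $p$-form, and we apply this to direct images of closed forms. For example, if $\dim F=1$, a form which is a pull-back over $B^\circ$ is a pull-back from $B$: push forward its product with $\theta$.

**1.2 Definition.** A threefold $X$ is *simple* if no curve or surface passes through its very general point. It is *Kummer* if it is the meromorphic image of a torus. It satisfies **(H)** if it is Kummer or not simple.

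**1.3 Definition.** The form $\omega$ is *vertical* for $f$ if the leaves of $\ker\omega$ lie in the fibres. Over a curve this means $\omega|_F=0$, and over a surface it means that $\omega$ is a pull-back. For a vertical $\omega$ and a 1-form $\beta$ on a smooth fibre $F_t$, the product $\omega\wedge\beta$ is a well-defined section of $K_X|_{F_t}$.

**1.4 Quoted results.** Besides Hodge theory and the theory of surfaces [BHPV04], we use the following. Here $X$ is a threefold.

**(A)** ([Mi88], [Mo88], [Ka92]) Let $X$ be projective. If $\kappa(X)=-\infty$, it is uniruled. If $\kappa(X)=0$, it is birational to a terminal projective variety with torsion canonical class.

**(B)** ([Ue75, §12], [Kr75]) The general fibre of the algebraic reduction has $\kappa\le0$. If $a(X)=0$, then $X$ has only finitely many prime divisors.

**(C)** ([Li78], [Fu78], [Ca81]) The cycle space of $X$ has countably many components, all compact. This has three standard consequences.

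1. If almost every point lies on a rational curve, $X$ is uniruled.
2. If almost every point lies on a compact curve tangent to a given foliation by curves, the foliation is that of a meromorphic fibration over a surface.
3. If $X$ is covered by curves, there is a meromorphic fibration $X\dashrightarrow Q$ with $\dim Q<3$ whose very general fibres are the classes of points joined by chains of curves. If $Q$ is a point, $X$ is projective.

**(D)** ([Ue87]; over curves see also [Wa21]) For a fibration $X\to B$ one has $\kappa(X)\ge\kappa(F)+\kappa(B)$.

**(E)** ([Ka81, Thm. 24], [Wa21]) If $\kappa(X)=0$, the Albanese map is surjective with connected fibres.

**(F)** ([Si75]) Let $A$ be a hypersurface in a complex manifold $W$, and let $V\subset W$ be an open set meeting every component of $A$. Every meromorphic map $(W\setminus A)\cup V\dashrightarrow X$ extends meromorphically to $W$.

**1.5 Example.** Let $K$ be the Kummer surface of a 2-torus of algebraic dimension 1, and let $\iota$ be the symplectic involution induced by a translation of order 2. Let $E$ be an elliptic curve and $X$ a resolution of $(K\times E)/(\iota,-1)$. The quotient is terminal, and
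$$\kappa(X)=0,\qquad h^{2,0}(X)=1,\qquad q(X)=0,\qquad a(X)=2 .$$
So 1-forms appear only on a cover of $X$.

The base of the algebraic reduction is ruled over $E/\pm1$, hence rational. In the arXiv version of [CP00], steps 8.5 and 8.6(3) set out to exclude this situation. The proof below includes it.

## 2. Statement of the results

**2.1 Theorem** (Campana–Peternell). *Let $X$ be a threefold satisfying* (H).

(i) *If $\kappa(X)=-\infty$, then $X$ is uniruled.*

(ii) *If $\kappa(X)=0$ and $h^{2,0}(X)>0$, then $X$ is bimeromorphic to $Z/G$. Here $Z$ is a torus or the product of a K3 surface and an elliptic curve, and $G$ is a finite group acting freely in codimension one.*

Part (i) is the first half of the next statement. Part (ii) will follow by applying the second half to a canonical cover.

**2.2 Proposition.** *Let $X$ be a non-uniruled threefold satisfying* (H). *Then $\kappa(X)\ge0$. If $\kappa(X)=0$, $p_g(X)>0$ and $h^{2,0}(X)>0$, then $q(X)>0$.*

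For non-algebraic $X$ both halves are proved at once, by finding a 2-form with the following property.

**2.3 Definition.** A 2-form $\omega$ on $X$ has *property* **(P)** if

* $\kappa(X)\ge0$, and
* in case $\kappa(X)=0$ and $p_g(X)>0$, there is a 1-form $\beta$ on $X$ with $\omega\wedge\beta\ne0$.

Several ideas in the proof have earlier sources.

* The notion of a vertical form and the division according to $a(X)$ come from [CP00]. The foliation $\ker\omega$ is the one used in [Br06].
* The modular forms in 4.1 are the classical device behind the canonical bundle formula of Kodaira and Ueno.
* The subharmonicity in 4.3 is Griffiths' curvature property [Gr70], used in the spirit of [Fj78].
* That a non-vertical 2-form forces isotriviality is known through Torelli theorems ([Fu83], [CP00, 6.8], [Ca06]); in 5.1 holonomy replaces them. The divisor $\Delta$ there is an orbifold base in the sense of [Ca04].
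* The distinction according to $j$ in 6.1 parallels [CP00, sect. 5].
* The Kodaira dimension of Kummer threefolds with $a=0$ was computed in [CP01].
* Passing to a canonical cover and its Albanese map follows [Ka85] and [Pe94].

## 3. Three lemmas on 1-forms

The first lemma is Deligne's invariant cycle theorem [De71] in degree one.

**3.1 Lemma.** *Let $f:X\to B$ be a fibration and $b$ a 1-form on $F$ whose cohomology class is invariant under $\pi_1(B^\circ)$. Then $b$ is the restriction of a 1-form on $X$.*

**Proof.** We may assume that $X^\circ=f^{-1}(B^\circ)$ is the complement of a normal crossing divisor. The Leray spectral sequence of $X^\circ\to B^\circ$ degenerates [Bl56], so $[\bar b]$ is the restriction of a class in $H^1(X^\circ,\mathbb C)$. Every such class is represented by $\lambda+\bar\beta$, with $\lambda$ a logarithmic and $\beta$ a holomorphic 1-form on $X$. Comparing types on $F$ gives $\beta|_F=b$. ∎

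For a 1-form $\beta$ on a smooth fibre $F_t$ of dimension $r$, put
$$\|\beta\|^2=\int_{F_t}i\,\beta\wedge\bar\beta\wedge\theta^{r-1}.$$

**3.2 Lemma.** *Let $\omega$ be vertical for $f:X\to B$. Outside an analytic set of codimension $\ge2$, every point of $X$ has a neighbourhood $V$ and a constant $c$ such that*
$$|\omega\wedge\beta|\le c\,\|\beta\|\quad\text{on }V\cap F_t$$
*for all $t\in B^\circ$ and all 1-forms $\beta$ on $F_t$.*

**Proof.** The foliation by the fibres of $f$ is regular outside codimension 2. Take a foliation chart whose plaques are polydiscs. A plaque meeting $F_t$ is an open subset of $F_t$, so the $L^2$-norm of $\beta$ on it is at most a fixed multiple of $\|\beta\|$. The mean value inequality then bounds $\beta$ uniformly on a smaller chart. ∎

**3.3 Lemma.** *Let $p:\tilde X\to X$ be a generically finite surjective map of threefolds and $\omega$ a 2-form on $X$. Suppose that $p^*\omega$ restricts to zero on every non-contracted ramification divisor, and that $p^*\omega\wedge\beta\ne0$ for some 1-form $\beta$ on $\tilde X$. Then $\omega$ has property* (P).

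**Proof.** Over the complement of a set of codimension 2 in $X$, the map $p$ is locally given by $(x_1,x_2,x_3)=(y_1^m,y_2,y_3)$. If $m>1$, the hypothesis says that the coefficient of $dx_2\wedge dx_3$ in $\omega$ is divisible by $x_1$. Since $x_1\,dy_1=\frac1m y_1\,dx_1$, we obtain in all cases
$$p^*\omega\wedge\beta=h\;p^*(dx_1\wedge dx_2\wedge dx_3)$$
with $h$ holomorphic.

Thus the $d=\deg p$ branches of $\omega\wedge\beta$ on $X$ are locally bounded outside codimension 2. Their elementary symmetric functions extend to sections $s_k\in H^0(X,kK_X)$, and $s_d\ne0$. So $\kappa(X)\ge0$.

Suppose that $\kappa(X)=0$ and that $\Omega\ne0$ is a 3-form. Each $s_k$ is a constant multiple of $\Omega^k$. Hence the function $(p^*\omega\wedge\beta)/p^*\Omega$ is algebraic over $\mathbb C$, so it is a constant $c\neq0$. The 1-form $p_*\beta$ then satisfies $\omega\wedge p_*\beta=dc\,\Omega\ne0$. ∎

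## 4. Vertical 2-forms

In this section $X$ is not uniruled.

**4.1 Proposition.** *Let $f:X\to S$ be a fibration over a surface and $\omega=f^*\eta$. Then $\omega$ has property* (P).

**Proof.** The fibres are not rational and $\kappa(S)\ge0$, so $\kappa(X)\ge0$ by (D). Suppose that $\kappa(X)=0$ and that $\Omega\ne0$ is a 3-form. By (D) the fibres are elliptic. Shrink $S^\circ$ so that $\eta$ has no zero on it. Locally over $S^\circ$ write
$$F_t=\mathbb C/(\mathbb Z+\tau(t)\mathbb Z),\qquad \Omega=\lambda(t)\,\omega\wedge dz .$$

Let $\phi$ be a cusp form of weight $k$ for $SL_2(\mathbb Z)$. Then $\phi(\tau)(\omega\wedge dz)^k$ is a well-defined section of $kK_X$ over $S^\circ$. We have $\|dz\|^2=2\operatorname{Im}\tau$, and $|\phi(\tau)|(\operatorname{Im}\tau)^{k/2}$ is bounded. By 3.2 the section is locally bounded outside codimension 2, so it extends to $X$. It is therefore a constant multiple of $\Omega^k$, which means
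$$\phi(\tau)=c_\phi\,\lambda^k .$$

Apply this to the discriminant $\delta$, of weight 12, and to the cusp form $j\delta^2$, of weight 24. It follows that $j(\tau)$ is constant, and then that $\tau$ and $\lambda$ are locally constant.

The 1-form $\lambda\,dz$ on $F_t$ is determined by $\Omega$ and $\omega$, and its periods are locally constant. So its class is monodromy invariant. By 3.1 it extends to a 1-form $\beta$ on $X$, and $\omega\wedge\beta=\Omega$. ∎

**4.2 Corollary.** *If almost every point of $X$ lies on a compact curve tangent to $\ker\omega$, then $\omega$ has property* (P).

**Proof.** By (C2) these curves are the fibres of a fibration over a surface, after blowing up. The form $\omega$ is vertical for it, so 4.1 applies. ∎

**4.3 Proposition.** *Let $f:X\to C$ be a fibration over a curve with $\kappa(F)=0$, and let $\omega$ be vertical. Then $\omega$ has property* (P).

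**Proof.** Along a smooth fibre we have $\omega=dt\wedge\gamma_t$, where $\gamma_t$ is a 1-form on $F_t$, non-zero for general $t$. So $F$ is bimeromorphic to a hyperelliptic surface or to a torus. In the first case the leaves are the fibres of the Albanese maps of the $F_t$, and 4.2 applies. Assume the second.

(1) *Set-up.* Let $\Omega\neq0$ be a meromorphic section of the line bundle $f_*K_X$, regarded as a meromorphic 3-form on $X$. If $p_g(X)>0$, choose $\Omega$ holomorphic. For $p\in C$ with $f^*p=\sum m_iD_i$, put
$$\mu_p=\min_i\frac{\operatorname{ord}_{D_i}\Omega}{m_i},\qquad L=\sum_p\mu_p\,p .$$
Then $\operatorname{div}\Omega\ge f^*L$. Remove the support of $L$ from $C^\circ$.

For $t\in C^\circ$ let $E_t$ be the space of 1-forms on $F_t$. Define a linear form $v_t$ on $E_t$ by
$$\omega\wedge\beta=v_t(\beta)\,\Omega\quad\text{along }F_t .$$
It depends holomorphically on $t$. It is non-zero whenever $\gamma_t\ne0$, because $F_t$ is bimeromorphic to a torus. Put $u(t)=\log\|v_t\|$.

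(2) *The function $u$ is subharmonic on $C^\circ$. If it is constant, some 1-form $b$ on $F$ with $v(b)\neq0$ has a monodromy invariant class.*

Fix $t_0$ with $v_{t_0}\ne0$, and let $b\in E_{t_0}$ be the unique unit vector with $v_{t_0}(b)=\|v_{t_0}\|$. For $t$ near $t_0$, identify $H^1(F_t,\mathbb C)$ with $E_{t_0}\oplus\bar E_{t_0}$. There is a holomorphic section
$$b_t=b+n_t\in E_t,\qquad n_t\in\bar E_{t_0},\quad n_{t_0}=0 .$$
The Hermitian form $\int i\,\xi\wedge\bar\xi\wedge\theta$ on $H^1$ does not depend on $t$. The two summands are orthogonal for it, and it is negative definite on the second. Hence $\|b_t\|\le1$, with equality only if $n_t=0$. Therefore
$$\|v_t\|\ \ge\ \frac{|v_t(b_t)|}{\|b_t\|}\ \ge\ |v_t(b_t)|,$$
with equality at $t_0$. Since $v_t(b_t)$ is holomorphic, $u$ satisfies the sub-mean value inequality at $t_0$.

If $u$ is constant, the maximum principle shows that $v_t(b_t)$ is constant. Both inequalities are then equalities, so $b_t=b$, and $b$ is the distinguished unit vector for all nearby $t$. These vectors thus form a single-valued flat section over $C^\circ$.

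(3) *Growth.* Let $t$ be a coordinate centred at $p$, and let $D_i$ be a component realising $\mu_p$. Near a general point of $D_i$ we have $|\Omega|\ge c\,|t|^{\mu_p}$. All nearby fibres meet this neighbourhood, so 3.2 gives $\|v_t\|\le c'|t|^{-\mu_p}$.

Hence $u+\mu_p\log|t|$ extends subharmonically across $p$. In other words, $\frac i\pi\partial\bar\partial u+L$ is a positive measure on $C$. Its total mass is $\deg L$, so $\deg L\ge0$.

(4) *Conclusion.* If $C=\mathbb P^1$, some multiple of $L$ is linearly equivalent to an effective divisor, so $\kappa(X)\ge0$. If $g(C)\ge1$, then $\kappa(X)\ge0$ by (D).

Suppose that $\kappa(X)=0$ and that $\Omega$ is holomorphic. Then $L$ is effective and not ample, so $L=0$. Thus $u$ is subharmonic on all of $C$, hence constant. By (2) and 3.1 there is a 1-form $\beta$ on $X$ with $\omega\wedge\beta\ne0$. ∎

## 5. Non-vertical 2-forms over a curve

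**5.1 Proposition.** *Let $X$ be non-uniruled and $f:X\to C$ a fibration over a curve with $\kappa(F)=0$ and $\omega|_F\ne0$. Then $\omega$ has property* (P). *If $\kappa(X)=0$, then $X$ is bimeromorphic to $Z/G$, with $Z$ as in 2.1 and $G$ a finite group of automorphisms of $Z$.*

**Proof.** (1) *Holonomy.* The number $\int_{f^*t}\omega\wedge\bar\omega$ is positive and independent of $t\in C$. So every fibre has a component $D$ with $\omega|_D\ne0$. We call such components *transverse*.

A $(-1)$-curve on a smooth fibre deforms to the nearby fibres [Ko63], and the resulting family can be blown down [FN71]. Repeating this gives, locally over $C^\circ$, smooth families of minimal surfaces. They glue to a family $\mathcal M\to C^\circ$, since the minimal model of a surface with $\kappa=0$ is unique.

The fibres of $\mathcal M$ are K3 surfaces or tori, and $\omega$ restricts to a nowhere vanishing form on each of them. So $\ker\omega$ is a regular foliation on $\mathcal M$, transverse to all fibres. Transport along the leaves identifies every fibre with a fixed one, $M$, and gives a representation
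$$\rho:\pi_1(C^\circ)\to\operatorname{Aut}(M).$$

The direct image of $[\theta|_F]$ in $H^{1,1}(M,\mathbb R)$ is $\rho$-invariant and has positive square. By the Hodge index theorem, $\rho$ acts on $H^2(M,\mathbb Z)$ through a finite group. An automorphism acting trivially on $H^2$ is the identity if $M$ is K3, and has linear part $\pm1$ if $M$ is a torus. Hence a normal subgroup of finite index in $\pi_1(C^\circ)$ acts trivially, respectively by translations.

(2) *Singular fibres.* Let $t$ be a coordinate centred at $p\in C$, and let $D$ be a transverse component of $f^*p$ of multiplicity $m$. At a general point of $D$ the foliation is transverse to $D$. So there are coordinates with
$$t=x_1^m,\qquad \omega=(\text{unit})\cdot dx_2\wedge dx_3 . \tag{$*$}$$
For small $t\neq0$, the fibre $F_t$ meets this chart in $m$ disjoint bidiscs. They avoid the curves contracted in (1), because $\omega|_{F_t}$ has no zero on them.

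The holonomy of a small loop $\ell_p$ around $p$ permutes these bidiscs cyclically, and its $m$-th power is the identity on them. So $\rho(\ell_p)$ has order exactly $m$. In particular $m=m_p$ depends only on $p$. Put
$$\Delta=\sum_p\Big(1-\frac1{m_p}\Big)\,p .$$

The form $\omega\wedge f^*dt$ vanishes to order $m_p-1$ along a transverse component. Along any other component it vanishes to order at least the multiplicity. As $\kappa(F)=0$, every section of $kK_X$ has the form $\omega^k\wedge f^*\phi$, with $\phi$ a meromorphic $k$-differential on $C$. The orders just computed give
$$H^0(X,kK_X)=\omega^k\wedge f^*H^0\big(C,kK_C+\lfloor k\Delta\rfloor\big).$$

For $k=1$, every 3-form is therefore the product of $\omega$ with a 1-form. Moreover $\kappa(X)=1$ if $\deg(K_C+\Delta)>0$, and $\kappa(X)=0$ if this degree is zero. It remains to study the case $\deg(K_C+\Delta)\le0$.

(3) *Uniformisation.* Let $\Gamma$ be the quotient of $\pi_1(C^\circ)$ by the relations $\ell_p^{m_p}=1$. By (2), $\rho$ factors through $\Gamma$, and $\ell_p$ has order $m_p$ in $\Gamma$. Let $U\to C=U/\Gamma$ be the corresponding simply connected branched cover. By the uniformisation of orbifold curves, $U=\mathbb P^1$ if $\deg(K_C+\Delta)<0$, and $U=\mathbb C$ if the degree is zero.

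Let $U^\circ$ be the preimage of $C^\circ$. Transport along the leaves gives a $\Gamma$-invariant meromorphic map
$$\Phi:M\times U^\circ\dashrightarrow X .$$
Near a point of $U$ over $p$, take a coordinate $s$ with $s^{m_p}=t$. For $y$ in a suitable open subset of $M$, the map is given in the chart $(*)$ by
$$\Phi(y,s)=\big(s,x_2(y),x_3(y)\big).$$
This extends across $s=0$. By (F), $\Phi$ is meromorphic on $M\times U$. It induces a bimeromorphic map $(M\times U)/\Gamma\dashrightarrow X$.

Since $X$ is not uniruled, $U\neq\mathbb P^1$. So the degree is not negative, which proves (P).

If $\kappa(X)=0$, then $U=\mathbb C$ and $\Gamma$ is crystallographic. By (1), it has a normal subgroup $\Lambda$ of finite index which acts on $\mathbb C$ as a lattice of translations, and on $M$ trivially (K3 case) or by translations (torus case). Take $Z=(M\times\mathbb C)/\Lambda$ and $G=\Gamma/\Lambda$. ∎

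## 6. Non-vertical 2-forms on elliptic fibrations

**6.1 Proposition.** *Let $X$ be non-uniruled with $h^{2,0}(X)>0$, and let $f:X\to S$ be an elliptic fibration over a projective surface with $p_g(S)=0$. Then some 2-form on $X$ has property* (P).

**Proof.** Let $\omega$ be any non-zero 2-form. Locally over $S^\circ$, with $F_s=\mathbb C/(\mathbb Z+\tau(s)\mathbb Z)$, write
$$\omega=\alpha\wedge dz+h\,ds_1\wedge ds_2 ,$$
where $\alpha$ is a combination of $ds_1$ and $ds_2$. Invariance under the lattice shows that $\alpha$ is independent of $z$, that $h(z+1)=h(z)$, and that
$$\big(h(z+\tau)-h(z)\big)\,ds_1\wedge ds_2=-\alpha\wedge d\tau .$$
So $\partial h/\partial z$ is doubly periodic, hence independent of $z$. It vanishes because $h$ has period 1. Consequently
$$\alpha\wedge d\tau=0 .$$
Also $\alpha\ne0$, since otherwise $\omega$ would be a pull-back from $S$.

(1) *The $j$-invariant is not constant.* The function $j$ is meromorphic on $S$, and we may assume that it is a morphism. Let $S\to C$ be its Stein factorisation, $R$ a general fibre, and $W=f^{-1}(R)$.

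The relation $\alpha\wedge d\tau=0$ shows that *every* 2-form on $X$ restricts to zero on $W$. So along $W$ we have $\omega=dt\wedge\gamma$, where $t$ is a coordinate on $C$ and $\gamma$ is a 1-form on $W$. Since $\alpha\neq0$, the form $\gamma$ is non-zero on $F$. We show that its periods form a lattice.

Choose $c\in H^2(X,\mathbb Q)$ with $c\cdot F=1$. The map
$$\pi:H^1(W,\mathbb C)\to H^1(R,\mathbb C),\qquad \xi\mapsto f_*(\xi\cup c),$$
is defined over $\mathbb Q$ and is a left inverse of $f^*$. A 1-form on $W$ vanishing on $F$ comes from $R$, so $b_1(W)\le b_1(R)+2$. Hence $\ker\pi$ is a rational subspace of dimension at most 2.

Let $\psi$ be a closed $(1,1)$-form representing $c^{1,1}$. All 2-forms vanish on $W$, so $c|_W=[\psi|_W]$. The current $f_*(\omega\wedge\psi)$ is a 2-form on $S$, hence zero. Along $R\cap S^\circ$ it equals $dt\wedge f_*(\gamma\wedge\psi|_W)$. Therefore $[\gamma]\in\ker\pi$.

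So the periods of $\gamma$ form a finitely generated group $\Lambda$ of rank at most 2. It contains the period lattice of $\gamma|_F$, so it is a lattice. The fibres of $\int\gamma:W\to\mathbb C/\Lambda$ are compact curves tangent to $\ker\omega$, and 4.2 applies.

(2) *The $j$-invariant is constant.* The monodromy acts on $H^0(F,\Omega^1_F)$ through a finite cyclic group $G$. Let $\tilde f:\tilde X\to\tilde S$ be a smooth $G$-equivariant model of the base change by the corresponding cover of $S$, and let $p:\tilde X\to X$ be the projection.

By 3.1 there is a 1-form $\beta$ on $\tilde X$ which is non-zero on the fibres. Projecting to an eigenspace, we may assume $g^*\beta=\chi(g)\beta$ for a faithful character $\chi$ of $G$. The current
$$\tilde\alpha=\tilde f_*(p^*\omega\wedge\bar\beta)$$
is a 1-form on $\tilde S$ with character $\chi^{-1}$. Locally it is a non-zero multiple of $\alpha$. So $\tilde f^*\tilde\alpha\wedge\beta$ is non-zero and $G$-invariant. It equals $p^*\omega'$ for a 2-form $\omega'$ on $X$.

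A non-contracted ramification divisor $D$ of $p$ is fixed pointwise by some $g\ne1$. Thus $\beta|_D=\chi(g)\beta|_D$, so $\beta|_D=0$ and $p^*\omega'|_D=0$.

If some 1-form on $\tilde X$ has non-zero product with $p^*\omega'$, then $\omega'$ has (P) by 3.3. Otherwise all 1-forms on $\tilde X$ vanish on $\ker p^*\omega'$, so the Albanese map of $\tilde X$ is constant on the leaves. Its rank is at least 2, because $\tilde f^*\tilde\alpha\wedge\beta\ne0$. Its general fibres are therefore compact curves tangent to the foliation, and 4.2 applies to $\omega'$. ∎

## 7. Simple Kummer threefolds

**7.1 Lemma.** *Let $X$ be simple and Kummer. Then every 2-form on $X$ has property* (P), *and every threefold generically finite over $X$ is Kummer.*

**Proof.** Let $\varphi:T\dashrightarrow X$ be dominant, with $T$ a torus of minimal dimension. Suppose that $0\ne T'\subsetneq T$ is a subtorus. As $X$ is simple, a very general translate of $T'$ either maps to a point or dominates $X$. Then $T/T'$ or $T'$ dominates $X$, contrary to minimality.

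So $T$ has no such subtorus. By [Ue75, 10.9], any proper subvariety of positive dimension is then of general type, and hence contains a curve. The Jacobian of this curve would map onto $T$, making $T$ and $X$ algebraic. Thus $T$ has no proper subvarieties of positive dimension. In particular $\varphi$ is generically finite.

Choose a modification $\tilde X\to T$ on which $\varphi$ becomes a morphism $p$. Every prime divisor of $\tilde X$ maps to a point of $T$. The form $p^*\omega$ comes from a constant form on $T$, so it restricts to zero on all these divisors. It also has non-zero product with some 1-form from $T$. So 3.3 gives (P).

A threefold generically finite over $X$ is meromorphically dominated by a finite normal cover of $T$. The branch locus of this cover is finite. By purity the cover is étale, so it is a torus. ∎

## 8. Threefolds with $\kappa\le0$

**(8.1) Proof of 2.2.** First let $X$ be projective. Then $\kappa(X)\ge0$ by (A). If $\kappa(X)=0$ and $p_g(X)>0$, the terminal model $X'$ in (A) has trivial canonical sheaf. Its singularities are rational, so Serre duality gives
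$$q(X)=h^1(\mathcal O_{X'})=h^2(\mathcal O_{X'})=h^{2,0}(X).$$

Now let $X$ be non-algebraic, so that it carries a 2-form. It suffices to find one with property (P). For $a(X)>0$, the general fibre $F$ of the algebraic reduction has $\kappa(F)=0$, by (B) and (C1).

*Case $a(X)=2$.* The algebraic reduction $X\to S$ is an elliptic fibration. Apply 4.1 if $p_g(S)>0$, and 6.1 if $p_g(S)=0$.

*Case $a(X)=1$.* Apply 4.3 if $\omega$ is vertical, and 5.1 if it is not.

*Case $a(X)=0$.* If $X$ is simple, it is Kummer by (H), and 7.1 applies. Otherwise $X$ is covered by curves, since it has only finitely many prime divisors. The quotient $Q$ in (C3) is not a point and has $a(Q)=0$. So $Q$ is a non-algebraic Kähler surface, $p_g(Q)>0$, and 4.1 applies. ∎

**(8.2) Proof of 2.1.** Part (i) is contained in 2.2. For (ii), fix a 2-form $\omega$ and a section $0\ne s\in H^0(X,mK_X)$.

Let $Y$ be a resolution of a component of $\{w\in K_X: w^m=s\}$. A cyclic group $G$ acts on $Y$, and $Y/G$ is bimeromorphic to $X$. The tautological section $w$ defines a 3-form on $Y$. Each of its zero divisors lies over $\operatorname{div}s$ or is exceptional over $X$. Hence $\kappa(Y)=0$ and $p_g(Y)=1$.

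If $X$ is not simple, neither is $Y$. If $X$ is simple, $Y$ is Kummer by 7.1. So $Y$ satisfies (H), and 2.2 gives $q(Y)>0$. By (E), the Albanese map $f:Y\to A$ is a fibration, and $G$ acts compatibly on $A$. We keep the name $\omega$ for the pull-back to $Y$.

*Case $q(Y)=3$.* The map $f$ is bimeromorphic, so $X$ is bimeromorphic to $A/G$.

*Case $q(Y)=2$.* Let $\eta\neq0$ be a 2-form on $A$. By 4.1 there is a 1-form $\beta$ on $Y$ with $f^*\eta\wedge\beta\ne0$. This is impossible, since $\beta$ comes from $A$.

*Case $q(Y)=1$.* By (D) and (C1), $\kappa(F)=0$. If $\omega$ were vertical, its product with the only 1-form $f^*dt$ would vanish, contradicting 4.3. So $\omega|_F\ne0$.

The general fibre $F_1$ of the induced map $X\dashrightarrow A/G$ is dominated by $F$. Hence $F_1$ is irreducible, $\omega|_{F_1}\ne0$ and $\kappa(F_1)=0$. So 5.1 applies to $X$.

In every case that occurs, $X$ is thus bimeromorphic to a quotient $Z/G'$, with $Z$ as stated and $G'$ finite. We may assume that $G'$ acts faithfully. The pull-back of $s$ is a non-zero holomorphic section of the trivial bundle $mK_Z$, so it has no zeros. But it would vanish along any ramification divisor of $Z\to Z/G'$. Hence $G'$ acts freely in codimension one. ∎
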